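\documentclass[final]{siamltex}

\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}

\title{Stability of lattice dynamical systems with fractional noise by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bessaih, Garrido-Atienza, Han and Schmalfu{\ss} proved local exponential stability of the trivial solution for lattice systems driven by a fractional Brownian motion with Hurst parameter $H\in(1/2,1)$. We give a short proof of their theorem. A Doss--Sussmann change of variables at each node turns the system into an ordinary differential equation in $\ell^2$. Existence, uniqueness and the cocycle property then follow from the Picard--Lindel\"of theorem, and stability from variation of constants. The decay rate obtained is the damping constant itself, which is optimal.
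\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Stability of lattice systems with fractional noise}{Stability of lattice systems with fractional noise}

\section{Introduction}
Lattice dynamical systems model media made of discrete coupled units, such as chains of excitable cells \cite{Keener} and cellular neural networks \cite{Chua}. When each unit is exposed to its own source of noise with long memory, one is led to the system
\begin{equation}\label{lattice}
du_i=\big(\nu(u_{i-1}-2u_i+u_{i+1})-\lambda u_i+f_i(u_i)\big)\,dt+\sigma_ih_i(u_i)\,dB^H_i(t),\quad i\in\ZZ .
\end{equation}
Here $\nu,\lambda>0$, $(\sigma_i)_{i\in\ZZ}$ is square summable, and the $B_i^H$ are independent fractional Brownian motions (fBm) with Hurst parameter $H\in(1/2,1)$.

The long-time behavior of such systems can be described by random dynamical systems \cite{Arnold}. For additive or linear multiplicative noise, the cocycle is usually constructed by transforming the noise away \cite{BLL,CL}. For nonlinear $h_i$, Bessaih, Garrido-Atienza, Han and Schmalfu{\ss} \cite{BGHS} worked with the stochastic integral directly and showed that (\ref{lattice}) generates a random dynamical system in $\ell^2$. Their main theorem states that, if $f_i$ and $h_i$ vanish at zero together with their first derivatives, then the trivial solution is locally exponentially stable with every rate $\mu<\lambda$. The proof estimates H\"older norms of stochastic convolutions, truncates the coefficients at a different tempered radius on each unit time interval, and joins the intervals by a discrete Gronwall lemma.

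Our purpose is to prove this theorem, under the same hypotheses, without any of those steps. The noise at node $i$ moves only $u_i$, and it does so along the scalar flow $\psi_i$ of $\xi'=h_i(\xi)$. Therefore the single substitution
$$u_i(t)=\psi_i\big(\sigma_iB_i^H(t),v_i(t)\big)$$
removes the noise integral for all times. Since $h_i(0)=h_i'(0)=0$, the substitution is the identity up to second order. Hence $v$ solves the damped linear lattice equation with an error of size $e^{2c\|B^H(t)\|}\|v\|^2$, where $B^H=(\sigma_iB_i^H)_{i\in\ZZ}$ and $c$ is a constant. The fBm grows sublinearly, so the damping absorbs this factor, and the classical proof of stability by linearization applies. We obtain
$$\|u(t)\|\le 3\|u(0)\|e^{-\lambda t},\qquad t\ge0,$$
for $u(0)$ in an explicit random ball. The endpoint rate $\lambda$ is thus included. The stochastic integral enters only through the chain rule, and the existence theory comes out of the same substitution, so no result of \cite{BGHS} is needed.

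The substitution is due to Doss \cite{Doss} and Sussmann \cite{Sussmann}; see \cite{IS} for its use in random dynamics and \cite[Section 3]{GP} for a pointwise version for partial differential equations. The argument closest to ours is in \cite[Section 2]{GNS}, where it is combined with the sublinear growth of the path to treat a scalar equation with linear noise. For nonlinear noise that paper uses the cut-off method. Other stability proofs for Young and rough equations rest on stopping times \cite{DGNS}, on Lyapunov functions \cite{DHC19}, or on Lyapunov exponents and invariant manifolds \cite{GR}. Doss--Sussmann transformations by the flow of a rough equation, restarted at stopping times, are used for stability in $\RR^d$ in \cite{DHC24} and for attractors of lattice systems in \cite{ZZH}. What we add is the observation that for (\ref{lattice}) flows of scalar ordinary differential equations suffice and never have to be restarted. This relies on the diagonal form of the noise in (\ref{lattice}); for non-commuting noise the methods just cited are still needed.

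Section \ref{s1} recalls the Young integral and the growth of the fBm. In Section \ref{s2} we change variables and construct the random dynamical system, and in Section \ref{s3} we prove the stability theorem. The appendix verifies three routine facts.

\section{Preliminaries}\label{s1}
Let $\ell^2$ be the space of real square summable sequences indexed by $\ZZ$, with norm $\|\cdot\|$ and standard basis $(\ee_i)$. Sequences are multiplied coordinatewise, so that
$$\|au\|\le\|a\|_\infty\|u\|,\qquad \|u\|_\infty\le\|u\|,\qquad a\in\ell^\infty,\ u\in\ell^2 .$$
We fix exponents $1/2<\beta<\beta'<H$ and write $[\,\cdot\,]_\beta$ for the $\beta$-H\"older seminorm.

We use Young's theorem in the following form, see \cite{Young} and \cite[Chapter 4]{FH}. Let $X,Y$ be Banach spaces, $\omega\in C^\beta([0,T];X)$ and $Z\in C^\beta([0,T];L(X,Y))$. Then the Riemann--Stieltjes integral of $Z$ against $\omega$ exists, and for $0\le s\le t\le T$
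\begin{equation}\label{young}
\bigg\|\int_s^tZ\,d\omega-Z(s)(\omega(t)-\omega(s))\bigg\|\le c_\beta[Z]_\beta[\omega]_\beta(t-s)^{2\beta}.
\end{equation}
This is the integral used in \cite{BGHS}, see Lemma \ref{same}. It obeys the usual chain rule, whose proof is recalled in the appendix.

\begin{lemma}\label{chain}
Let $\omega$ and $Z$ be as above, let $a:[0,T]\to Y$ be continuous, and suppose that $dz=a\,dt+Z\,d\omega$ in the integrated sense. Then every $C^2$ map $g$ from $Y$ into a Banach space satisfies
$$dg(z)=Dg(z)a\,dt+Dg(z)Z\,d\omega .$$
\end{lemma}

Let $\Omega$ be the space of continuous paths $\omega:\RR\to\ell^2$ with $\omega(0)=0$, with the compact open topology and its Borel $\sigma$-algebra. Let $P$ be the law on $\Omega$ of $B^H=\sum_i\sigma_iB_i^H\ee_i$. It is invariant under the shift $\theta_\tau\omega=\omega(\tau+\cdot)-\omega(\tau)$. The process is Gaussian with $E\|\omega(t)-\omega(s)\|^2=\|\sigma\|^2|t-s|^{2H}$. By Kolmogorov's theorem \cite[Theorem 1.4.1]{Kunita}, almost every path is therefore locally $\beta'$-H\"older continuous, and $m:=E\sup_{0\le t\le1}\|\omega(t)\|$ is finite.

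\begin{lemma}\label{growth}
The set $\Omega_0$ of locally $\beta'$-H\"older paths with $\|\omega(t)\|/t\to0$ as $t\to+\infty$ is $\theta$-invariant and has probability one.
\end{lemma}

\begin{proof}
Invariance is clear. By self-similarity,
$$E\sum_{n\ge0}2^{-n}\sup_{0\le t\le2^n}\|\omega(t)\|=m\sum_{n\ge0}2^{-n(1-H)}<\infty .$$
So the terms of the series tend to zero almost surely. For $2^{n-1}\le t\le2^n$, the quotient $\|\omega(t)\|/t$ is at most twice the $n$th term.
\end{proof}

\section{Lattice equations driven by fractional noise}\label{s2}
The standing assumptions are those of \cite{BGHS}.
\begin{itemize}
\item[(\textbf{A1})] $\omega$ is the canonical $\ell^2$-valued fBm of Section \ref{s1}.
\item[(\textbf{A2})] $(A_\lambda u)_i=-\nu(u_{i-1}-2u_i+u_{i+1})+\lambda u_i$ with $\nu,\lambda>0$, and $S_\lambda(t)=e^{-tA_\lambda}$.
\item[(\textbf{A3})] $f_i\in C^1(\RR)$, $(f_i(0))_i\in\ell^2$, and $|f_i'|\le D_f$ for all $i$.
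\item[(\textbf{A4})] $h_i\in C^2(\RR)$, $(h_i(0))_i\in\ell^2$, and $|h_i'|\le D_h$, $|h_i''|\le M_h$ for all $i$.
\end{itemize}
The operator $A_\lambda$ is bounded on $\ell^2$, so $S_\lambda$ is a group which is smooth in the operator norm. From $\langle A_\lambda u,u\rangle=\nu\sum_i(u_{i+1}-u_i)^2+\lambda\|u\|^2$ we get
\begin{equation}\label{semi}
\|A_\lambda\|\ge\lambda,\qquad \|S_\lambda(t)\|\le e^{-\lambda t}\quad\text{for }t\ge0 .
\end{equation}
Put
$$f(u)=(f_i(u_i))_i,\qquad h(u)w=(h_i(u_i)w_i)_i,\qquad b(u)=-A_\lambda u+f(u).$$
Then $b:\ell^2\to\ell^2$ is Lipschitz with constant $L=\|A_\lambda\|+D_f$, and $h$ is Lipschitz from $\ell^2$ into the Hilbert--Schmidt operators. A \emph{mild solution} of (\ref{lattice}) with initial value $x\in\ell^2$ is a path $u\in C^\beta([0,T];\ell^2)$ such that
\begin{equation}\label{mild}
u(t)=S_\lambda(t)x+\int_0^tS_\lambda(t-r)f(u(r))\,dr+\int_0^tS_\lambda(t-r)h(u(r))\,d\omega(r).
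\end{equation}
This says that $z(t)=S_\lambda(-t)u(t)$ satisfies $dz=S_\lambda(-t)\big(f(u)\,dt+h(u)\,d\omega\big)$ with $z(0)=x$. Applying Lemma \ref{chain} to the maps $(t,y)\mapsto S_\lambda(\pm t)y$ and taking coordinates, we see that for $u\in C^\beta([0,T];\ell^2)$ equation (\ref{mild}) is equivalent to
\begin{equation}\label{strong}
du_i=b_i(u)\,dt+h_i(u_i)\,d\omega_i,\qquad u_i(0)=x_i,\qquad i\in\ZZ .
\end{equation}

We now define the change of variables. Let $\psi_i\in C^2(\RR^2)$ be the flow of $h_i$, that is,
$$\partial_s\psi_i(s,\xi)=h_i(\psi_i(s,\xi)),\qquad \psi_i(0,\xi)=\xi .$$
It is defined for all $s\in\RR$ because $h_i$ is Lipschitz. Set
\begin{equation}\label{pq}
p_i(s,\xi):=\partial_\xi\psi_i(s,\xi)=\exp\int_0^sh_i'(\psi_i(r,\xi))\,dr,\qquad q_i:=1/p_i .
\end{equation}
Differentiating $\psi_i(s+r,\xi)=\psi_i(s,\psi_i(r,\xi))$ in $r$ at $r=0$, and $\psi_i(-s,\psi_i(s,\xi))=\xi$ in $\xi$, gives
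\begin{equation}\label{ident}
\partial_s\psi_i(s,\xi)=p_i(s,\xi)h_i(\xi),\qquad p_i(-s,\psi_i(s,\xi))=q_i(s,\xi).
\end{equation}
By (\ref{pq}) we have $p_i,q_i\le e^{D_h|s|}$ and $|\partial_\xi\log p_i|\le M_h|s|e^{D_h|s|}$. Hence, with $c=2D_h+M_h$,
\begin{equation}\label{bounds}
p_i,\ q_i,\ |\partial_\xi p_i|,\ |\partial_\xi q_i|\ \le\ e^{c|s|}\qquad\text{for all }i,s,\xi .
\end{equation}
For $w,v\in\ell^2$ define
$$\Psi(w,v)=(\psi_i(w_i,v_i))_i,\qquad J(w,v)=(q_i(w_i,v_i))_i,\qquad F(w,v)=J(w,v)\,b(\Psi(w,v)).$$

\begin{lemma}\label{ode}
The maps $\Psi,F:\ell^2\times\ell^2\to\ell^2$ are Lipschitz on bounded sets. For every $\omega\in\Omega$ and $x\in\ell^2$ the problem
\begin{equation}\label{rde}
v'(t)=F(\omega(t),v(t)),\qquad v(0)=x,
\end{equation}
has a unique solution on $[0,\infty)$, and $v(t)$ is continuous in $(t,\omega,x)$.
\end{lemma}

\begin{proof}
By (\ref{ident}), (\ref{bounds}) and $|\partial_sq_i|\le D_hq_i$, the first derivatives of $\psi_i$ and $q_i$ are bounded on each square $[-R,R]^2$, uniformly in $i$. Moreover $\psi_i(0,0)=0$. So $\Psi$ takes values in $\ell^2$, $J$ takes values in $\ell^\infty$, and both are Lipschitz on bounded sets. Then so is $F$. By (\ref{bounds}),
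$$\|F(w,v)\|\le e^{c\|w\|}\Big(\|b(\Psi(w,0))\|+Le^{c\|w\|}\|v\|\Big),$$
so $F$ grows linearly in $v$, uniformly for bounded $w$. The remaining assertions follow from the Picard--Lindel\"of theorem and Gronwall's inequality.
\end{proof}

With $v$ the solution of (\ref{rde}), we define
\begin{equation}\label{phi}
\varphi(t,\omega,x)=\Psi(\omega(t),v(t)).
\end{equation}

\begin{theorem}\label{exist}
Assume {\rm(\textbf{A1})--(\textbf{A4})}. If $\omega\in\Omega$ is locally $\beta$-H\"older, in particular if $\omega\in\Omega_0$, then $\varphi(\cdot,\omega,x)$ is the unique mild solution of (\ref{lattice}) on every interval $[0,T]$. Moreover, $\varphi$ is a random dynamical system: it is measurable, $\varphi(0,\omega,x)=x$, and
$$\varphi(t+\tau,\omega,x)=\varphi(t,\theta_\tau\omega,\varphi(\tau,\omega,x)),\qquad t,\tau\ge0,\ \omega\in\Omega,\ x\in\ell^2 .$$
\end{theorem}

\begin{proof}
The path $u=\Psi(\omega,v)$ starts at $x$ and is $\beta$-H\"older by Lemma \ref{ode}. The chain rule gives
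$$du_i=h_i(u_i)\,d\omega_i+p_i(\omega_i,v_i)q_i(\omega_i,v_i)b_i(u)\,dt,$$
which is (\ref{strong}). Conversely, let $u$ be a mild solution and put $v=\Psi(-\omega,u)$. Then $v$ is continuous in $\ell^2$, $v(0)=x$ and $u=\Psi(\omega,v)$. By the chain rule and (\ref{ident}),
$$dv_i=p_i(-\omega_i,u_i)\big(du_i-h_i(u_i)\,d\omega_i\big)=q_i(\omega_i,v_i)b_i(u)\,dt=F_i(\omega,v)\,dt .$$
Since $F(\omega(\cdot),v(\cdot))$ is continuous in $\ell^2$, $v$ solves (\ref{rde}). Hence $u=\varphi(\cdot,\omega,x)$.

By Lemma \ref{ode}, $\varphi$ is continuous and therefore measurable. If $\omega$ is locally $\beta$-H\"older and $u$ solves (\ref{strong}), then $u(\tau+\cdot)$ solves (\ref{strong}) with path $\theta_\tau\omega$ and initial value $u(\tau)$. For such $\omega$ the cocycle identity follows from uniqueness. It extends to all of $\Omega$ by continuity, as piecewise linear paths are dense.
\end{proof}

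\section{Exponential stability of the trivial solution}\label{s3}
The notion of stability is the one used in \cite{BGHS}.

\begin{definition}\label{def}
We call the trivial solution exponentially stable with rate $\mu>0$ if there are a random neighborhood $U(\omega)$ of zero and a random variable $\alpha(\omega)>0$ such that, almost surely,
$$\sup_{x\in U(\omega)}\|\varphi(t,\omega,x)\|\le\alpha(\omega)e^{-\mu t}\qquad\text{for all }t\ge0 .$$
\end{definition}

The additional hypotheses of \cite{BGHS} are the following, for some $\delta>0$ and all $i$.
\begin{itemize}
\item[(\textbf{A3}$'$)] $f_i(0)=f_i'(0)=0$, and $f_i$ is $C^2$ on $[-\delta,\delta]$ with $|f_i''|\le M_f$ there.
\item[(\textbf{A4}$'$)] $h_i(0)=h_i'(0)=0$.
\end{itemize}
The coefficients are also allowed to be given on $[-\delta,\delta]$ only. In that case we first extend them to $\RR$ by Lemma \ref{extend}, and let the constants refer to the extensions. The solutions in Theorem \ref{main} stay in the ball $\|u\|<\delta$. They are therefore the unique solutions of the original system, whatever extension is chosen.

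By (\textbf{A3}) and (\textbf{A3}$'$) we have $|f_i(\xi)|\le M\xi^2$ on $\RR$ with $M=\max\{M_f/2,D_f/\delta\}$. Hence $\|f(u)\|\le M\|u\|^2$. We set $C=L+\|A_\lambda\|+M$. The next lemma shows that the noise only affects terms of second order.

\begin{lemma}\label{quad}
Assume {\rm(\textbf{A2})--(\textbf{A4})}, {\rm(\textbf{A3}$'$)} and {\rm(\textbf{A4}$'$)}. For all $w,v\in\ell^2$,
$$\|\Psi(w,v)-v\|\le e^{c\|w\|}\|v\|^2,\qquad \|F(w,v)+A_\lambda v\|\le Ce^{2c\|w\|}\|v\|^2 .$$
\end{lemma}

\begin{proof}
By (\textbf{A4}$'$) and (\ref{pq}), $\psi_i(s,0)=0$ and $p_i(s,0)=q_i(s,0)=1$. Write $u=\Psi(w,v)$ and $J=J(w,v)$. Taylor's formula at $\xi=0$ and (\ref{bounds}) give, coordinate by coordinate,
$$\|u\|\le e^{c\|w\|}\|v\|,\qquad \|u-v\|\le e^{c\|w\|}\|v\|^2,\qquad \|J-1\|_\infty\le e^{c\|w\|}\|v\| .$$
It remains to insert these bounds, together with $\|b(u)\|\le L\|u\|$ and $\|f(u)\|\le M\|u\|^2$, into the identity
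$$F(w,v)+A_\lambda v=(J-1)b(u)-A_\lambda(u-v)+f(u).$$
\end{proof}

For $\omega\in\Omega_0$ define
$$K(\omega)=\sup_{t\ge0}e^{2c\|\omega(t)\|-\lambda t/2},\qquad \rho(\omega)=\min\bigg\{\frac{\lambda}{8CK(\omega)},\frac{\delta}{3}\bigg\}.$$
The supremum is finite because $\|\omega(t)\|/t\to0$, and it is measurable because it may be taken over rational $t$. So $\rho$ is a positive random variable. We come to the main result.

\begin{theorem}\label{main}
Assume {\rm(\textbf{A1})--(\textbf{A4})}, {\rm(\textbf{A3}$'$)} and {\rm(\textbf{A4}$'$)}. For every $\omega\in\Omega_0$ and every $x\in\ell^2$ with $\|x\|<\rho(\omega)$,
\begin{equation}\label{decay}
\|\varphi(t,\omega,x)\|\le3\|x\|e^{-\lambda t}\qquad\text{for all }t\ge0 .
\end{equation}
In particular, the trivial solution is exponentially stable with every rate $0<\mu\le\lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{quad}, $F(w,0)=\Psi(w,0)=0$, which settles the case $x=0$. Let $x\ne0$, let $v$ solve (\ref{rde}), and put $y(t)=e^{\lambda t}\|v(t)\|$ and $K=K(\omega)$. Variation of constants gives
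$$v(t)=S_\lambda(t)x+\int_0^tS_\lambda(t-r)\big(F(\omega(r),v(r))+A_\lambda v(r)\big)\,dr .$$
By (\ref{semi}) and Lemma \ref{quad},
$$y(t)\le\|x\|+C\int_0^te^{2c\|\omega(r)\|-\lambda r}y(r)^2\,dr\le\|x\|+\frac{2CK}{\lambda}\sup_{0\le r\le t}y(r)^2 .$$
The function $y$ is continuous and $y(0)=\|x\|$. If it reached the value $2\|x\|$, then at the first such time we would have
$$2\|x\|\le\|x\|+\frac{8CK}{\lambda}\|x\|^2<2\|x\| .$$
Hence $y(t)<2\|x\|$ for all $t\ge0$. By (\ref{phi}) and Lemma \ref{quad},
$$e^{\lambda t}\|\varphi(t,\omega,x)\|\le y(t)+e^{c\|\omega(t)\|-\lambda t}y(t)^2\le2\|x\|+4K\|x\|^2\le3\|x\|,$$
where the last step uses $K\|x\|\le\lambda/(8C)\le1/8$. This proves (\ref{decay}). Since $P(\Omega_0)=1$, Definition \ref{def} holds with $U(\omega)=\{x:\|x\|<\rho(\omega)\}$ and $\alpha=\delta$.
\end{proof}

The main theorem of \cite{BGHS} asserts stability with the rates $\mu<\lambda-\log(1+\hat\epsilon e^\lambda)$, where $\hat\epsilon\in(0,1-e^{-\lambda})$. All of these are smaller than $\lambda$, so that theorem is contained in Theorem \ref{main}. No rate above $\lambda$ holds in general. Indeed, for $f_i=h_i=0$ we have $\varphi(t,\omega,x)=S_\lambda(t)x$, and $\|S_\lambda(t)\|=e^{-\lambda t}$ because $A_\lambda$ is self-adjoint with spectrum $[\lambda,\lambda+4\nu]$.

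\section{Appendix}
We prove here the routine facts used above, starting with the chain rule.

\medskip

{\em Proof of Lemma \ref{chain}.}
By (\ref{young}), $z$ is $\beta$-H\"older. The map $Dg$ is $C^1$, hence Lipschitz on the compact set $z([0,T])$. So $Dg(z)Z$ is $\beta$-H\"older and its integral exists. Fix $s<T$ and let $t\downarrow s$. Since $2\beta>1$, Taylor's formula and (\ref{young}) show that both
$$g(z(t))-g(z(s))\qquad\text{and}\qquad\int_s^tDg(z)a\,dr+\int_s^tDg(z)Z\,d\omega$$
are equal to $Dg(z(s))\big(a(s)(t-s)+Z(s)(\omega(t)-\omega(s))\big)+o(t-s)$. The difference of the two sides of the asserted formula, in integrated form, is thus a continuous function with right derivative zero everywhere. It vanishes at $0$, hence identically. \hfill$\Box$

\medskip

In \cite{BGHS} the $j$th coordinate of $\int_s^tZ\,d\omega$ is defined as $\sum_i\int_s^t\langle\ee_j,Z\ee_i\rangle\,d\omega_i$, where the scalar integrals are Z\"ahle's fractional integrals.

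\begin{lemma}\label{same}
If $Z$ is a $\beta$-H\"older path of Hilbert--Schmidt operators on $\ell^2$ and $\omega\in C^{\beta'}([0,T];\ell^2)$, this definition gives the integral of Section \ref{s1}.
\end{lemma}

\begin{proof}
For scalar H\"older functions whose exponents add up to more than one, the fractional integral equals the Riemann--Stieltjes integral \cite[Theorem 4.2.1]{Zahle}. The partial sum over $|i|\le N$ is therefore the $j$th coordinate of $\int_s^tZ\,d(\Pi_N\omega)$, where $\Pi_N$ is the projection onto these coordinates. The paths $\Pi_N\omega$ converge to $\omega$ uniformly and are bounded in $C^{\beta'}$, so they converge in $C^\beta$. By (\ref{young}) the integrals converge to $\int_s^tZ\,d\omega$.
\end{proof}

\begin{lemma}\label{extend}
Let $g\in C^2([-\delta,\delta])$ satisfy $|g'|\le D_1$ and $|g''|\le D_2$. Then $g$ has an extension in $C^2(\RR)$ with $|g'|\le D_1+D_2$ and $|g''|\le D_2$.
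\end{lemma}

\begin{proof}
Extend $g''$ continuously so that it is affine on $[\delta,\delta+1]$ and on $[-\delta-1,-\delta]$, and zero for $|\xi|\ge\delta+1$. Then integrate twice from $0$ with the initial values $g'(0)$ and $g(0)$.
\end{proof}

\end{document}
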